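\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{ON-OFF Privacy: Exact Capacity and the Limits of Efficient Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In ON-OFF privacy, a user whose requests form a Markov chain retrieves messages from $N$ sources and must hide every request made while privacy was ON. Ye, Naim and El Rouayheb bounded the download rate, showed that their bounds meet for $N=2$, and asked for tighter outer bounds, and efficient schemes achieving them, when $N>2$.

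We determine the capacity region for every $N$, every chain and every ON-OFF pattern. For positive chains, the least download at a given time equals the least expected number of distinct values in a coupling of the rows of a power of the transition matrix. We give a polynomial-time scheme within a factor $1+\ln N$ of this optimum. Approximating the optimum within any constant is NP-hard, and a factor $(1-\varepsilon)\ln N$ is impossible unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$. For $N>2$, the optimal rates at different times can also conflict. One efficient scheme is within $O(\sqrt{N\log N})$ of all of them, and the exponent $1/2$ cannot be improved by any scheme, efficient or not.
\end{abstract}

\section{Introduction}

A user who wants to hide from a single server which of $N$ messages he is reading has to download all of them \cite{CGKS}. This cost is a reason to ask for privacy only some of the time. However, successive requests are usually dependent, so a request made in the clear may expose an earlier one that was meant to stay hidden. ON-OFF privacy \cite{NYE,YNE} asks how much must still be downloaded after privacy has been switched OFF.

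Ye, Naim and El Rouayheb \cite{YNE} gave an outer bound and an efficiently achievable inner bound for Markov requests. The two agree for $N=2$, but in general they can differ by a factor of order $N$. This paper finds the exact answer for all $N$ and determines how closely efficient schemes can approach it at a given time.

\subsection{Example}\label{sec:example}

With two sources, one scheme is optimal at all times. This already fails with three. Let the initial request be uniform, let privacy be ON at $t=0$ and OFF afterwards, and take the transition matrix
\[
P=\begin{bmatrix}1/2&1/4&1/4\\1&0&0\\0&1/2&1/2\end{bmatrix}.
\]
Write $X_t$ for the request and $d_t$ for the expected number of messages downloaded at time $t$.

At $t=1$ the user can ask for $\{1,X_1\}$ if $X_1\neq1$, and for a random one of $\{1,2\}$ and $\{1,3\}$ if $X_1=1$. Each pair has probability $1/2$ whatever $X_0$ is, so this is private and $d_1=2$. Alternatively, he can download everything at $t=1$. The rows of $P^2$ are equal, so he can then name $X_2$ openly, and $d_2=1$.

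He cannot have both. After the query $\{1,2\}$, the server knows that $X_0=2$ would mean $X_1=1$ and that $X_0=3$ would mean $X_1=2$. Given this query, $X_2$ depends on $X_0$ and needs protection. We will see in Section~\ref{sec:outer} that every scheme has $d_1+2d_2\geq5$.

\subsection{Related Work}

The case $N=2$ was solved in \cite{NYE,YNE}. The paper \cite{YNE} also writes the choice of one uncoded query, given the earlier queries, as a linear program. A variant that protects future requests was studied in \cite{TIFS}, which gives a linear-programming characterization for that variant and solves it for symmetric chains with nonnegative correlation. Several servers were considered in \cite{IPIR}.

The coupling problem that appears below has been studied on its own. Makur and Singh \cite{MS,MS2} gave conditions under which its value equals the sum of the column maxima, and treated three distributions and some cases of four. Phan, Flamich, Khisti and Asoodeh \cite{PFKA} gave general lower and upper bounds, and these can also differ by a factor of order $N$. Recent hardness results for the privacy funnel \cite{BV} and for minimum-entropy couplings \cite{MEC} concern other objectives.

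Several of our tools are borrowed. Our efficient scheme uses the shared rejection sampling of \cite{KT,AS}, analyzed by the sample-and-repair argument familiar from covering problems \cite{AlonSpencer,BNS}. Our hardness proofs adapt the set-cover reductions of \cite{LY,Feige,Mosh}. From the work on the domatic number \cite{FHKS} we take the idea of starting from a randomly permuted 3-coloring. It is known that step-by-step couplings of Markov chains can be far worse than unrestricted ones \cite{KR}, and Theorem~\ref{thm:all} is a result in that spirit.

\subsection{Contributions}

We characterize the capacity region, with no restriction on the chain, the pattern or the coding (Theorem~\ref{thm:region}), and identify the optimal rate at each time (Theorem~\ref{thm:time}). We give an efficient scheme within $1+\ln N$ of that rate (Theorem~\ref{thm:efficient}) and a matching hardness result (Theorem~\ref{thm:hard}). Thus the question of \cite{YNE} has a two-part answer: the outer bound can be made exact, but under standard complexity assumptions no efficient construction achieves it. We then show that the worst-case price of serving all times at once is $N^{1/2\pm o(1)}$ (Theorem~\ref{thm:all}), and that the whole region is much harder to approximate than a single rate (Theorem~\ref{thm:hardregion}).

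Two computational points remain open. The sharp threshold $\ln N$ is proved under an assumption stronger than $\mathrm P\neq\mathrm{NP}$, the one used in \cite{Feige,FHKS}. For approximating the whole region, there is a gap between the factors in Theorems~\ref{thm:all} and~\ref{thm:hardregion}.

Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. Sections~\ref{sec:outer} and~\ref{sec:inner} prove the outer and inner bounds. Section~\ref{sec:all} treats all times at once, Section~\ref{sec:hard} proves hardness, and Section~\ref{sec:special} derives closed forms.

\section{Problem Formulation and Notation}\label{sec:model}

\subsection{Setting}

We use the model of \cite{YNE}. Let $\cN=\{1,\dots,N\}$ and $[t]=\{0,\dots,t\}$. At each time $t\geq0$, source $i\in\cN$ produces a message $W_{i,t}$ of $L$ bits. The messages are uniform, mutually independent, and independent of the user's requests and randomness. The requests $X_t\in\cN$ form a Markov chain with initial law $\pi_0$ and transition matrix $P$. The pattern $F_t\in\{\mathrm{ON},\mathrm{OFF}\}$ is public and independent of the requests. We regard it as fixed, with $F_0=\mathrm{ON}$.

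The user computes a query $Q_t$, in a countable alphabet, from $X_{[t]}$ and local randomness. As he does not see future requests,
\begin{equation}\label{eq:causal}
\Pr(X_{t+1}=x\mid X_{[t]},Q_{[t]})=P(X_t,x).
\end{equation}
The server's answer is any function of $Q_t$ and the current messages, and has $\ell(Q_t)$ bits.

\subsection{Privacy and Decodability}

A \emph{scheme} must let the user recover $W_{X_t,t}$ with zero error and must satisfy
\begin{equation}\label{eq:privacy}
I(X_{\mathcal B_t};Q_t\mid Q_{[t-1]})=0,\qquad \mathcal B_t=\{i\leq t:F_i=\mathrm{ON}\},
\end{equation}
for all $t$. Its cost at time $t$ is $d_t=\E[\ell(Q_t)]/L$. A tuple $(R_t)$ is \emph{achievable} if some scheme has $d_t\leq1/R_t$ for all $t$. Let $C_t$ be the infimum of $d_t$ over all schemes, so that $1/C_t$ is the capacity at time $t$. For rational $P$, a scheme is \emph{efficient} if $Q_t$ and $\ell(Q_t)/L$ can be computed in expected time polynomial in $t$ and the size of $P$.

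\subsection{Notation}

Let $\tau=\tau(t)=\max\mathcal B_t$. For $y\subseteq\cN$, let $\Gamma(y)$ be the set of states reachable from $y$ in one step. For a row-stochastic matrix $M$, put
\[
\Lambda(M)=\sum_x\max_uM(u,x).
\]
This is convex in $M$. It is at least $1$, at most the number of rows, and at most the number of nonzero columns. A \emph{coupling} of $M$ is a random map $f$ from rows to columns with $\Pr(f(u)=x)=M(u,x)$. Define
\begin{equation}\label{eq:c}
c(M)=\min\{\E|\im f|: f\text{ is a coupling of }M\}.
\end{equation}
Since $\Pr(x\in\im f)\geq\max_uM(u,x)$, we have $c(M)\geq\Lambda(M)$.

Theorem~\ref{thm:region} needs no assumption on the chain. The other results use the following condition, which ensures that every source is a possible request whenever privacy is ON. The bounds in \cite{YNE} implicitly assume this property.
\begin{itemize}
\item[(A)] $\pi_0$ is positive, and either all entries of $P$ are positive or $F_t=\mathrm{OFF}$ for all $t\geq1$.
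\end{itemize}

Let $\widetilde M_t(u,x)=\Pr(X_t=x\mid X_\tau=u,Q_{[t-1]})$. In this notation, the outer bounds of \cite[Theorem 1 and Corollary 1]{YNE} are
\begin{equation}\label{eq:oldouter}
d_t\geq B_t:=\E\,\Lambda(\widetilde M_t)\geq\Lambda(P^{t-\tau}).
\end{equation}
The scheme of \cite[Theorem 2]{YNE} satisfies
\begin{equation}\label{eq:oldinner}
d_t\leq\E\sum_{i=0}^{N-1}\max\{0,1-\lambda_i(\widetilde M_t)\},
\end{equation}
where $\lambda_i(M)$ is the sum over the columns of their $i$-th smallest entries, and $\lambda_0=0$.

\section{Main Results}\label{sec:main}

We first describe the whole region by a linear system. For each sequence $y^t=(y_0,\dots,y_t)$ of nonempty subsets of $\cN$, there are nonnegative variables $p_t(y^t)$ and $g_t(u,x,y^t)$, with $u\in y_\tau$ and $x\in\cN$. At an ON time they satisfy
\begin{equation}\label{eq:on}
p_t(y^t)=p_{t-1}(y^{t-1})\one\{y_t=\Gamma(y_{t-1})\},\qquad g_t(u,x,y^t)=p_t(y^t)\one\{x=u\},
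\end{equation}
where for $t=0$ the first equation is replaced by $p_0(y_0)=\one\{y_0=\supp\pi_0\}$. At an OFF time they satisfy
\begin{equation}\label{eq:off}
\begin{gathered}
g_t(u,x,y^t)=0\ \text{ for }x\notin y_t,\qquad \sum_xg_t(u,x,y^t)=p_t(y^t),\\
\sum_{y_t}g_t(u,x,y^t)=\sum_{x'}g_{t-1}(u,x',y^{t-1})P(x',x).
\end{gathered}
\end{equation}

\begin{theorem}[Capacity region]\label{thm:region}
For every $N$, $\pi_0$, $P$ and pattern, $(R_t)$ is achievable if and only if \eqref{eq:on}--\eqref{eq:off} has a nonnegative solution with
\[
\frac1{R_t}\geq\sum_{y^t}p_t(y^t)\,|y_t|\qquad\text{for all }t.
\]
\end{theorem}

In particular, the achievable costs over any finite horizon form a polyhedron. Coded answers do not help, and neither do queries that carry more than a list of sources. For a single time the description simplifies.

\begin{theorem}[Capacity at a given time]\label{thm:time}
Under (A), $C_t=c(P^{t-\tau})$, and the infimum is attained.
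\end{theorem}

The program \eqref{eq:c} has exponentially many variables. The next two theorems determine how well it can be approximated efficiently. Put
\[
\psi(\lambda)=\lambda\bigl(1+\ln(N/\lambda)\bigr),
\]
which is concave and at most $(1+\ln N)\lambda$ on $[1,N]$.

\begin{theorem}[Efficient inner bound]\label{thm:efficient}
Assume (A).
\begin{enumerate}
\item For any prescribed $t$, an efficient scheme has $d_t\leq\psi(\Lambda(P^{t-\tau}))\leq(1+\ln N)C_t$.
\item One efficient scheme has $d_t\leq\psi(B_t)$ at all times, where $B_t$ is the outer bound \eqref{eq:oldouter} evaluated on its own queries.
\item For every $\varepsilon>0$ and all large $N$, there is a chain with $c(P)\geq(1-\varepsilon)(\ln N)\Lambda(P)$.
\end{enumerate}
\end{theorem}

So the outer bound $\Lambda(P^{t-\tau})$ falls short of $C_t$ by a factor $(1+o(1))\ln N$ in the worst case. The inner bound \eqref{eq:oldinner} can be smaller than ours on particular chains, but it has no comparable guarantee. If half of the states move to state $1$ and half to state $2$, it equals $N/2+1$ at $t=1$, whereas $C_1=2$.

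\begin{theorem}[Hardness at one time]\label{thm:hard}
Let $\pi_0$ be uniform and let privacy be ON only at $t=0$. Given $P$, it is NP-hard to approximate $C_1$ within any constant factor. For every $\varepsilon>0$, no polynomial-time algorithm approximates $C_1$ within $(1-\varepsilon)\ln N$ unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$.
\end{theorem}

The cost of an efficient scheme can be estimated by simulating it. Hence the same factors are out of reach for efficient schemes, under the randomized versions of these assumptions.

We now turn to several times at once.

\begin{theorem}[All times at once]\label{thm:all}
Under (A), one efficient scheme satisfies
\[
d_t\leq\sqrt{N\lceil1+\ln N\rceil}\;C_t\qquad\text{for all }t.
\]
Conversely, let privacy be ON only at $t=0$. For every $\varepsilon>0$ and infinitely many $N$, there is a chain with uniform $\pi_0$ for which every scheme has $d_t\geq N^{1/2-\varepsilon}C_t$ for some $t$.
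\end{theorem}

\begin{theorem}[Hardness of the region]\label{thm:hardregion}
Let $\pi_0$ be uniform, let privacy be ON only at $t=0$, fix $0<\varepsilon<1$, and put $\gamma=2^{(\log N)^{1-\varepsilon}}$. Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{(\log n)^{O(1)}})$, no polynomial-time algorithm, given $P$ and numbers $e_2,e_3$, distinguishes these two cases:
\begin{enumerate}
\item some scheme has $d_2\leq e_2$ and $d_3\leq e_3$;
\item every scheme has $d_2>\gamma e_2$ or $d_3>\gamma e_3$.
\end{enumerate}
\end{theorem}

Finally, we record two closed forms. The second closes the gap in \cite[Example 1]{YNE} and extends that example to all times.

\begin{corollary}\label{cor:special}
Assume (A).
\begin{enumerate}
\item If $N=3$, then $C_t=\max\{\Lambda(P^{t-\tau}),\,2-\lambda_1(P^{t-\tau})\}$.
\item Let $P$ have diagonal entries $\alpha$ and all other entries $(1-\alpha)/(N-1)$, and put $\rho=(N\alpha-1)/(N-1)$. Then $(R_t)$ is achievable if and only if $1/R_t\geq1+(N-1)|\rho|^{t-\tau}$ for all $t$, with $0^0=1$.
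\end{enumerate}
\end{corollary}

\section{Proof of the Outer Bounds in Theorems \ref{thm:region} and \ref{thm:time}}\label{sec:outer}

Fix any scheme. Let $Y_t$ be the support of the conditional law of $X_t$ given $Q_{[t]}$. Applying \eqref{eq:privacy} at times $\tau+1,\dots,t$ shows that $\Pr(X_\tau=u\mid Q_{[t]})=\Pr(X_\tau=u\mid Q_{[\tau]})$. This is positive exactly when $u\in Y_\tau$. We may therefore define
\[
M_t(u,x)=\Pr(X_t=x\mid X_\tau=u,Q_{[t]}),\qquad u\in Y_\tau.
\]
This stochastic matrix is a function of $Q_{[t]}$ and vanishes outside the columns in $Y_t$.

\begin{lemma}\label{lem:outer}
Every scheme has the following properties.
\begin{enumerate}
\item $\ell(Q_t)\geq L|Y_t|$.
\item At an ON time, $M_t(u,x)=\one\{x=u\}$. Moreover, $Y_t=\Gamma(Y_{t-1})$ if $t\geq1$, and $Y_0=\supp\pi_0$.
\item At an OFF time, $\E[M_t\mid Q_{[t-1]}]=\widetilde M_t=M_{t-1}P$.
\end{enumerate}
\end{lemma}

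\begin{proof}
Fix a value of $Q_{[t]}$ and some $x\in Y_t$. The event that these queries occur and $X_t=x$ has positive probability and is independent of the messages. Since decoding has zero error, there is a value of the user's data in this event for which he decodes correctly for every vector of current messages. Thus the answer to this query determines $W_{x,t}$. It therefore determines $|Y_t|$ independent messages, which proves 1).

At an ON time, \eqref{eq:privacy} says that $Q_t$ does not change the conditional law of $X_t$. Together with \eqref{eq:causal}, this gives 2).

At an OFF time, \eqref{eq:causal} gives $\widetilde M_t=M_{t-1}P$. Also, $\widetilde M_t(u,x)$ is the average of $M_t(u,x)$ over the law of $Q_t$ given $Q_{[t-1]}$ and $X_\tau=u$. By \eqref{eq:privacy}, the conditioning on $X_\tau$ can be dropped.
\end{proof}

For Theorem~\ref{thm:region}, put
\[
p_t(y^t)=\Pr(Y_{[t]}=y^t),\qquad g_t(u,x,y^t)=\E\bigl[M_t(u,x)\one\{Y_{[t]}=y^t\}\bigr].
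\]
Part 2) of the lemma gives \eqref{eq:on}. The first two equations of \eqref{eq:off} hold because $M_t$ is stochastic and supported on $Y_t$. The third follows from part 3), since $Y_{[t-1]}$ is a function of $Q_{[t-1]}$. Part 1) gives $d_t\geq\sum_{y^t}p_t(y^t)|y_t|$.

For Theorem~\ref{thm:time}, condition (A) and part 2) give $Y_\tau=\cN$. Iterating part 3) gives $\E M_t=P^{t-\tau}$. Given $Q_{[t]}$, draw $f(u)$ from $M_t(u,\cdot)$ independently for each $u$. Then $f$ is a coupling of $P^{t-\tau}$ and $\im f\subseteq Y_t$. Hence $d_t\geq\E|Y_t|\geq c(P^{t-\tau})$.

We will also use that, at an OFF time, the lemma and convexity give
\begin{equation}\label{eq:chain}
d_t\geq\E|Y_t|\geq\E\,\Lambda(M_t)\geq\E\,\Lambda(M_{t-1}P).
\end{equation}
In the example of Section~\ref{sec:example}, $Y_1$ must contain $1$ and at least one of $2$ and $3$. If $|Y_1|=2$, then $M_1P$ contains the first row of $P$ and another row of $P$, so $\Lambda(M_1P)\geq3/2$. Thus $|Y_1|+2\Lambda(M_1P)\geq5$ always, and $d_1+2d_2\geq5$.

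\section{Inner Bounds in Theorems \ref{thm:region}--\ref{thm:efficient}}\label{sec:inner}

\subsection{A general query rule}

All our schemes have the following form. At an ON time, the user requests a set that is determined by the earlier queries and surely contains $X_t$. At an OFF time, let $M$ be a stochastic matrix, determined by the earlier queries, with $M(u,\cdot)=\widetilde M_t(u,\cdot)$ for every $u$ that is a possible value of $X_\tau$. Choose a \emph{splitting}
\[
M=\sum_j\omega_jM^j
\]
into stochastic matrices, with positive weights summing to one. Using fresh randomness, the user picks $j$ with probability
\[
\frac{\omega_jM^j(X_\tau,X_t)}{M(X_\tau,X_t)}.
\]
He sends $j$ and requests a set, determined by $j$ and the earlier queries, that contains the nonzero columns of $M^j$.

\begin{lemma}\label{lem:split}
Any such rule is a scheme. Given the earlier queries, $j$ is sent with probability $\omega_j$. After it is sent, the law of $X_t$ given $X_\tau=u$ is $M^j(u,\cdot)$.
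\end{lemma}

\begin{proof}
Given the earlier queries and $X_\tau=u$, the pair $(j,X_t)$ equals $(j,x)$ with probability $\omega_jM^j(u,x)$. This proves the last two claims and decodability. It also gives $I(X_\tau;Q_t\mid Q_{[t-1]})=0$.

As in \cite[Proposition 1]{YNE}, this suffices for privacy. Given $(X_\tau,Q_{[\tau]})$, the requests and queries at times $\tau+1,\dots,t$ are generated without reference to $X_{[\tau-1]}$. Hence $I(X_{[\tau-1]};Q_t\mid X_\tau,Q_{[t-1]})=0$, and the chain rule gives \eqref{eq:privacy}. At an ON time, \eqref{eq:privacy} holds because $Q_t$ is a function of $Q_{[t-1]}$.
\end{proof}

Two splittings will be used repeatedly.
\begin{itemize}
\item \emph{Full download.} Use the trivial splitting and request $\cN$. If the next time is OFF, its matrix is $MP$.
\item \emph{Coupling step.} A coupling $f$ of $M$ splits $M$ into the matrices $\one\{f(u)=x\}$. The user draws $f$ conditioned on $f(X_\tau)=X_t$, sends $f$, and requests $\im f$. The cost is $\E|\im f|$. If the next time is OFF, its matrix has rows $P(f(u),\cdot)$.
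\end{itemize}

\subsection{Achievability in Theorems \ref{thm:region} and \ref{thm:time}}

Take a solution of \eqref{eq:on}--\eqref{eq:off}. We build a scheme whose queries are the sets $y_t$ and maintain three facts by induction:
\begin{itemize}
\item the history $y^t$ has probability $p_t(y^t)$;
\item $X_s\in y_s$ for all $s\leq t$;
\item given $y^t$ and $X_\tau=u$, the request $X_t$ has law $g_t(u,\cdot,y^t)/p_t(y^t)$.
\end{itemize}
At an ON time, request $\Gamma(y_{t-1})$, or $\supp\pi_0$ if $t=0$. The three facts then follow from \eqref{eq:on}. At an OFF time, \eqref{eq:off} says that
\[
\frac{g_{t-1}(\cdot,\cdot,y^{t-1})P}{p_{t-1}(y^{t-1})}
=\sum_{y_t:\,p_t(y^t)>0}\frac{p_t(y^t)}{p_{t-1}(y^{t-1})}\cdot\frac{g_t(\cdot,\cdot,y^t)}{p_t(y^t)}
\]
is a splitting whose term $y_t$ is supported on the columns in $y_t$. Lemma~\ref{lem:split} continues the induction. The cost is $\sum_{y^t}p_t(y^t)|y_t|$, which proves Theorem~\ref{thm:region}.

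For Theorem~\ref{thm:time}, use full downloads at all times other than $t$. If $t$ is ON, a full download costs $N=c(I)$. If $t$ is OFF, the matrix at time $t$ is $P^{t-\tau}$, and a coupling step with an optimal coupling costs $c(P^{t-\tau})$.

\subsection{Proof of Theorem \ref{thm:efficient}}

\begin{lemma}\label{lem:sample}
Every $N\times N$ stochastic matrix $M$ has a coupling $f$ with $\E|\im f|\leq\psi(\Lambda(M))$. If $M$ is rational and $M(u,x)>0$, then $f$ can be sampled conditioned on $f(u)=x$ in expected polynomial time.
\end{lemma}

\begin{proof}
Put $w_x=\max_uM(u,x)$ and $\Lambda=\sum_xw_x$. Draw independent pairs $(Z_j,V_j)$, where $Z_j=x$ with probability $w_x/\Lambda$ and $V_j$ is uniform on $[0,w_{Z_j}]$. Row $u$ \emph{accepts} a pair if $V_j\leq M(u,Z_j)$. Let $f(u)$ be the first coordinate of the first pair that $u$ accepts. A pair is accepted by $u$ and has first coordinate $x$ with probability $M(u,x)/\Lambda$, so $f$ is a coupling.

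For the analysis, let the pairs arrive at the times of a Poisson process of rate $\Lambda$. The pairs accepted by any one row then arrive at rate $1$. Fix $s\geq0$. Each element of $\im f$ comes from a pair that arrived by time $s$ or from a row that has accepted nothing by then. Hence
\[
\E|\im f|\leq\Lambda s+Ne^{-s}.
\]
The choice $s=\ln(N/\Lambda)$ gives the bound.

The first pair accepted by $u$ is independent of its position and of the other pairs. To condition on $f(u)=x$, replace it by $(x,V)$ with $V$ uniform on $[0,M(u,x)]$. In expectation at most $N\Lambda$ pairs are needed before every row has accepted one. The uniform variables are only compared with rationals, so their bits can be drawn as needed.
\end{proof}

For part 1), use this coupling in the scheme for Theorem~\ref{thm:time}, and recall that $\Lambda\leq c$.

For part 2), use it in a coupling step at every OFF time. Every row of the current matrix is then a row of $P$, so the scheme is efficient. The conditional cost is at most $\psi(\Lambda(\widetilde M_t))$, and concavity gives $d_t\leq\psi(B_t)$. At ON times, $d_t=N=\psi(B_t)$.

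For part 3), fix an integer $D\geq3$. Let the rows of $P$ be uniform distributions on independent random subsets of size $m=\lceil N/D\rceil$. Then $\Lambda(P)\leq D$. Put $s=\lfloor(1-1/D)(D-2)\ln N\rfloor$. For large $N$, a given row misses a given set of size $s$ with probability
\[
\prod_{j=0}^{s-1}\Bigl(1-\frac m{N-j}\Bigr)\geq\Bigl(1-\frac1{D-1}\Bigr)^s\geq e^{-s/(D-2)}\geq N^{-1+1/D}.
\]
The probability that some set of size $s$ meets the support of every row is thus at most $N^s\exp(-N^{1/D})$, which tends to zero. The image of a coupling meets every such support. So some $P$ has $c(P)>s$, and then $c(P)/\Lambda(P)\geq(1-3/D)\ln N-1$. Taking $D$ large completes the proof. \hfill$\square$

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

\subsection{Achievability}

Put $\Delta=\sqrt{N\lceil1+\ln N\rceil}$. At ON times, download everything, at cost $N=C_t$. In each run of OFF times, proceed in three stages.
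\begin{enumerate}
\item While $\Lambda(P^{t-\tau})>N/\Delta$, use full downloads. The cost is $N<\Delta\Lambda(P^{t-\tau})\leq\Delta C_t$.
\item At the first time with $\Lambda(P^{t-\tau})\leq N/\Delta$, use a coupling step from Lemma~\ref{lem:sample}. The cost is at most $(1+\ln N)N/\Delta\leq\Delta$.
\item At each later time, let $f$ be the last map sent. Use a coupling step with $g\circ f$, where the values $g(x)$ are drawn independently from $P(x,\cdot)$. The required conditioning just sets $g(X_{t-1})=X_t$. The image cannot grow, so the cost stays at most $\Delta$.
\end{enumerate}
Since $C_t\geq1$, we have $d_t\leq\Delta C_t$ throughout.

\subsection{Converse}

We use a random walk that mixes in a few steps, yet keeps any short list of starting points nearly disjoint for one step. The following lemma is proved in Appendix~\ref{app:walk}.

\begin{lemma}\label{lem:walk}
Let $k\geq2$, let $q\geq k^2$ be prime, and put $n=q^k$ and $T=2k$. There is an $n\times n$ stochastic matrix $G$ such that:
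\begin{enumerate}
\item all entries of $G^t$ are at most $2/n$ for $t\geq T$;
\item $\Lambda(MG)\geq\Lambda(M)/k^2$ for every stochastic $M$ with at most $n/q^2$ nonzero columns.
\end{enumerate}
\end{lemma}

Put $m=\lfloor\sqrt n\rfloor$. To the chain $G$, attach $m$ disjoint deterministic paths, each with $T$ new states, that lead to distinct states of $G$. Call the resulting chain $P$. It has $N=n+mT$ states.

For $t\geq T$, the rows of $P^t$ that start in $G$ contribute at most $2$ to $\Lambda$, and each other row contributes at most $1$. By time $2T$, every row has spent at least $T$ steps in $G$. Theorem~\ref{thm:efficient} therefore gives
\begin{equation}\label{eq:small}
C_t\leq(1+\ln N)(mT+2)\quad(t\geq T),\qquad C_{2T}\leq2(1+\ln N).
\end{equation}

Consider any scheme. Let $M_t'$ consist of the $m$ rows of $M_t$ indexed by the first states of the paths, and put $\Phi_t=\E\Lambda(M_t')$. At time $T$ these rows are distinct point masses, so $\Phi_T=m$. For $t\geq T$, Lemma~\ref{lem:outer} gives $\E[M'_{t+1}\mid Q_{[t]}]=M'_tG$. By convexity, Lemma~\ref{lem:walk} and Markov's inequality,
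\[
\Phi_{t+1}\geq\E\Lambda(M_t'G)\geq k^{-2}\bigl(\Phi_t-m\Pr(|Y_t|>n/q^2)\bigr)\geq k^{-2}\Phi_t-\frac{mq^2d_t}{n}.
\]
Write $\eta=k^{-2T}$ and $d=\max_{T\leq t<2T}d_t$. Iterating gives
\[
d_{2T}\geq\Phi_{2T}\geq m\bigl(\eta-Tq^2d/n\bigr).
\]
So either $d\geq\eta n/(2Tq^2)$ or $d_{2T}\geq\eta m/2$. In both cases, \eqref{eq:small} gives a time $t$ with
\[
d_t/C_t=\Omega_k\bigl(N^{1/2-2/k}/\ln N\bigr).
\]
Take $k>2/\varepsilon$ and let $q\to\infty$. \hfill$\square$

\section{Computational Perspective}\label{sec:hard}

A coupling must reproduce prescribed marginals. A reduction therefore needs instances whose solutions can be randomized so that their marginals are known without knowing a solution. Graph coloring has this property.

\subsection{A labeling problem}

We use two published results.
\begin{itemize}
\item There is $\varepsilon_0>0$ for which it is NP-hard to distinguish 3-colorable 5-regular graphs from 5-regular graphs in which every 3-coloring leaves at least an $\varepsilon_0$ fraction of the edges monochromatic \cite{Petrank,FHKS}. Call these YES and NO instances.
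\item If a two-prover one-round game has value at most $v<1$, then its $r$-fold parallel repetition has value at most $2^{-\kappa r}$, where $\kappa>0$ depends only on $v$ and the sizes of the answer sets \cite{Raz}.
\end{itemize}

Take such a graph on $n$ vertices. Let $\cU$ be the set of $r$-tuples of edges and $\cV$ the set of $r$-tuples of vertices. Call $a\in\cU$ and $b\in\cV$ \emph{neighbors} if each coordinate of $b$ is an endpoint of the corresponding coordinate of $a$. Each $a$ has $2^r$ neighbors, and each $b$ has $5^r$.

A label $\sigma$ of $a$ is a choice of a proper coloring for each of its $r$ edges, so there are $6^r$ labels. A label of $b$ is an element of $\Sigma=\{1,2,3\}^r$. A label $\sigma$ of $a$ induces a label $\sigma|_b$ on each neighbor $b$. A labeling $(\sigma_a,\beta_b)$ \emph{satisfies} the neighboring pair $(a,b)$ if $\sigma_a|_b=\beta_b$.

In a YES instance, take a proper coloring and permute the colors uniformly and independently in each of the $r$ coordinates. This gives a random labeling that satisfies every pair and in which each $\sigma_a$ is uniform.

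In a NO instance with $r=1$, every labeling satisfies at most a fraction $1-\varepsilon_0/2$ of the pairs. For general $r$, parallel repetition bounds this fraction by $\delta=2^{-\kappa r}$, with $\kappa$ an absolute constant.

\subsection{Proof of Theorem \ref{thm:hard}}

We need a version of the anti-universal families of Naor, Schulman and Srinivasan \cite{NSS}. A proof is included in Appendix~\ref{app:family}. A function $z$ \emph{avoids} a partial function $\chi$ if they differ at every point of the domain of $\chi$.

\begin{lemma}\label{lem:family}
Fix $D\geq2$. For every $h\geq1$ and finite set $\Sigma$, there is a family $\cZ$ of functions $\Sigma\to\{1,\dots,D\}$ such that every partial function defined on at most $h^2$ points is avoided by some member, and
\[
\ln|\cZ|\leq\frac{h^2}{D-1}+O\bigl(h\ln(hD|\Sigma|)\bigr).
\]
It can be constructed deterministically in time $\exp(O(h^2+h\ln(D|\Sigma|)))$.
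\end{lemma}

A \emph{check} is a tuple $(b,a_1,\dots,a_D)$ in which every $a_i$ is a neighbor of $b$, with repetitions allowed. Define a matrix whose rows are the pairs (check, $z$) with $z\in\cZ$, and whose columns are the pairs $(a,\sigma)$. The row $(b,a_1,\dots,a_D,z)$ is uniform on the $6^r$ columns
\[
\{(a_{z(\beta)},\sigma):\ \beta\in\Sigma,\ \sigma|_b=\beta\}.
\]
Repeat rows or add zero columns to make the matrix square, and call it $P$. This does not change $c$, and $C_1=c(P)$ by Theorem~\ref{thm:time}.

\emph{YES instances.} Draw the random labeling. Map the row $(b,a_1,\dots,a_D,z)$ to $(a,\sigma_a)$, where $a=a_{z(\beta_b)}$. Since $\sigma_a|_b=\beta_b$ for all neighbors, the result is a given column $(a,\sigma)$ in the support of the row exactly when $\sigma_a=\sigma$. This has probability $6^{-r}$. So the map is a coupling, and $c(P)\leq|\cU|$.

\emph{NO instances.} We claim that
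\begin{equation}\label{eq:gap}
\delta<\frac1{D^3h^4}\quad\Longrightarrow\quad c(P)>\frac{D-1}{D^2}\,h^2\,|\cU|.
\end{equation}
If the conclusion fails, some set $Y$ of at most $(D-1)h^2|\cU|/D^2$ columns meets the support of every row. Put $S_a=\{\sigma:(a,\sigma)\in Y\}$. In a uniformly random check, each $a_i$ is uniform on $\cU$, so $\E\sum_i|S_{a_i}|\leq(1-1/D)h^2$. Hence $\sum_i|S_{a_i}|\leq h^2$ with probability at least $1/D$.

For such a check, two of the $D$ sets $\{\sigma|_b:\sigma\in S_{a_i}\}$ must intersect. Otherwise, assigning the value $i$ to the $i$-th set defines a partial function on at most $h^2$ points. Some $z\in\cZ$ avoids it, and then $Y$ misses the corresponding row. By symmetry, with probability at least $D^{-3}$ the sets for $a_1$ and $a_2$ intersect and $|S_{a_1}|,|S_{a_2}|\leq h^2$.

Now label each $a$ by a uniform element of $S_a$. Independently, label each $b$ by $\sigma'|_b$, where $a'$ is a uniform neighbor of $b$ and $\sigma'$ is uniform in $S_{a'}$. Use arbitrary labels when these sets are empty. For a uniform neighboring pair $(a,b)$, the triple $(b,a,a')$ has the law of $(b,a_1,a_2)$. So the expected fraction of satisfied pairs is at least $D^{-3}h^{-4}$, and $\delta\geq D^{-3}h^{-4}$. This proves \eqref{eq:gap}.

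\emph{Parameters.} For a constant gap, take $D=2$, any constant $h$, and a constant $r$ with $\delta<1/(8h^4)$. The reduction runs in polynomial time and has gap $h^2/4$.

For the logarithmic gap, fix $D$ and take
\[
r=\lceil3\kappa^{-1}\log_2\ln n\rceil,\qquad h=\lceil D\sqrt{r\ln n}\,\rceil.
\]
Then $\delta\leq(\ln n)^{-3}$, so \eqref{eq:gap} applies for large $n$. Before padding there are $n^r5^{rD}|\cZ|$ rows and $(15n)^r$ columns. Therefore
\[
\ln N\leq h^2\Bigl(\frac1{D^2}+\frac1{D-1}+o(1)\Bigr).
\]
Both $N$ and the running time are $n^{O(\log\log n)}$. The gap is at least
\[
\Bigl(\frac{(D-1)^2}{D^2+D-1}-o(1)\Bigr)\ln N,
\]
which exceeds $(1-\varepsilon)\ln N$ when $D$ and then $n$ are large. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:hardregion}}

The states are two copies $a^0,a^1$ of each $a\in\cU$, the pairs $(a,\sigma)$ and $(b,\beta)$, and an absorbing state $\bot$. The chain moves as
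\[
a^0\to a^1\to(a,\sigma)\to(b,\sigma|_b)\to\bot,
\]
where $\sigma$ is a uniform label of $a$ and $b$ is a uniform neighbor of $a$. Put
\[
e_2=3|\cU|,\qquad e_3=2\lceil1+\ln N\rceil\,2^{-r}|\cV|.
\]

\emph{YES instances.} Download everything at times $0$ and $1$. At time $2$, draw the random labeling and, independently, a uniform neighbor $b(a)$ of each $a$. Set $f(a^0)=(a,\sigma_a)$ and $f(a^1)=(b(a),\beta_{b(a)})$, and map every other state to $\bot$. This is a coupling of $P^2$, and its image has size at most $|\cU|+|\cV|+1\leq e_2$.

After this coupling step, the nonzero columns of the next matrix are $\bot$ and the states $(b,\beta_b)$. So that matrix has $\Lambda=1+2^{-r}|\cV|$, and Lemma~\ref{lem:sample} gives $d_3\leq e_3$.

\emph{NO instances.} Suppose $d_2\leq\gamma e_2$. With probability at least $1/2$, we have $|Y_2|\leq6\gamma|\cU|$. Fix such a history. Call $a$ \emph{good} if at most $12\gamma$ states $(a,\sigma)$ lie in $Y_2$. At least half of all $a$ are good. For each good $a$, choose $\sigma_a$ with $M_2(a^0,(a,\sigma_a))\geq1/(12\gamma)$.

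For $b\in\cV$, consider the labels $\sigma_a|_b$ induced by its good neighbors. Let $n_b$ be the number of distinct ones. Let $\xi_b$ be the fraction of neighbors that are good, and $\phi_b$ the fraction that are good and induce the most common label. Then $\xi_b\leq\min\{1,n_b\phi_b\}\leq\sqrt{n_b\phi_b}$. Averaging over $b$, we have $\E\xi_b\geq1/2$. Also $\E\phi_b\leq\delta$, as is seen by giving each $b$ its most common label. Cauchy--Schwarz now yields $\E n_b\geq1/(4\delta)$.

Each of these $\sum_bn_b$ labels gives a column of $M_2P$ with an entry at least $2^{-r}/(12\gamma)$. By \eqref{eq:chain},
\[
d_3\geq\frac{2^{-r}|\cV|}{96\gamma\delta}.
\]
This exceeds $\gamma e_3$ if $192\gamma^2\lceil1+\ln N\rceil<2^{\kappa r}$. Take $r=\lceil(\log n)^{2/\varepsilon}\rceil$. Then $\log N=O(r\log n)=O(r^{1+\varepsilon/2})$, so $\gamma=2^{o(r)}$ and the condition holds for large $n$. The reduction takes quasi-polynomial time. \hfill$\square$

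\section{Proof of the Closed Forms in Corollary \ref{cor:special}}\label{sec:special}

A coupling of $M$ is a constant map with probability at most $\lambda_1(M)$, and otherwise takes at least two values. Hence
\begin{equation}\label{eq:two}
c(M)\geq\max\{\Lambda(M),\,2-\lambda_1(M)\}.
\end{equation}

For $N=3$, apply \eqref{eq:oldinner} at $t=1$ to the chain with matrix $M$. It gives $c(M)\leq2-\lambda_1+\max\{0,1-\lambda_2\}$. Since $\lambda_1+\lambda_2+\lambda_3=3$ and $\lambda_3=\Lambda$, this matches \eqref{eq:two}; see also \cite{MS} for this case of the coupling problem. Theorem~\ref{thm:time} gives part 1).

For part 2), write $s=t-\tau$. Then $P^s=\rho^sI+(1-\rho^s)J/N$, where $J$ is the all-ones matrix. If $\rho^s\geq0$, the first term of \eqref{eq:two} equals $1+(N-1)|\rho|^s$. If $\rho^s<0$, the second does. This proves the converse.

For achievability, use a coupling step at every OFF time. If $\rho\geq0$, compose the previous map, initially the identity, with a fresh random map. That map is the identity with probability $\rho$ and a uniform constant otherwise. After $s$ steps the image has size $N$ with probability $\rho^s$, and size $1$ otherwise.

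If $\rho<0$, the first map is a uniform constant with probability $1-(N-1)|\rho|$. Otherwise, choose a uniform ordered pair $a\neq b$, send $a$ to $b$, and send all other states to $a$. In this second case each state goes to a uniform different state, so the mixture is a coupling of $P$. From then on, move the at most two points of the image by a maximal coupling. Distinct rows of $P$ have total variation distance $|\rho|$, so two points remain after $s$ steps with probability $(N-1)|\rho|^s$. In both cases $d_t=1+(N-1)|\rho|^s$. \hfill$\square$

\appendices

\section{Proof of Lemma \ref{lem:walk}}\label{app:walk}

We use a standard Cayley graph, as in \cite{AGHP}, and Tanner's expansion argument \cite{Tanner}. Let $G$ be the walk on $\mathbb F_q^k$ that adds $a(1,s,\dots,s^{k-1})$, with $a$ and $s$ independent and uniform in $\mathbb F_q$. It is symmetric, and its nonzero entries are at least $q^{-2}$. The eigenvalue of the character indexed by $v\neq0$ is
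\[
\Pr_s\bigl(v_0+v_1s+\dots+v_{k-1}s^{k-1}=0\bigr)\in[0,\mu],\qquad\mu=(k-1)/q.
\]
Thus $G^t(x,y)\leq1/n+\mu^t$. Since $\mu\leq q^{-1/2}$, part 1) follows.

Let $|S|\leq n/q^2$. The vector $\one_SG$ has sum $|S|$, is supported on $\Gamma(S)$, and satisfies
\[
\|\one_SG\|_2^2\leq|S|^2/n+\mu^2|S|\leq k^2|S|/q^2.
\]
Cauchy--Schwarz gives $|\Gamma(S)|\geq q^2|S|/k^2$.

Now put $w_x=\max_uM(u,x)$. Whenever $G(x,y)>0$, we have $\max_u(MG)(u,y)\geq w_x/q^2$. Summing over $y$ and integrating over level sets,
\[
\Lambda(MG)\geq\frac1{q^2}\int_0^1|\Gamma(\{x:w_x>\theta\})|\,d\theta\geq\frac1{k^2}\int_0^1|\{x:w_x>\theta\}|\,d\theta=\frac{\Lambda(M)}{k^2}.
\]
This proves part 2). \hfill$\square$

\section{Proof of Lemma \ref{lem:family}}\label{app:family}

Put $m=|\Sigma|$. There are at most $(Dm+1)^h$ partial functions defined on at most $h$ points. A uniform function avoids each of them with probability at least $(1-1/D)^h\geq e^{-h/(D-1)}$. Fixing its values one at a time by conditional expectations, we can find a function that avoids at least this fraction of those not yet avoided. Repeating gives a family $\cZ_0$ that avoids all of them, with
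\[
|\cZ_0|\leq e^{h/(D-1)}h\ln(Dm+1)+1.
\]

Order $\Sigma$. Form $\cZ$ by cutting $\Sigma$ into $h$ consecutive, possibly empty, intervals in every possible way, and using any member of $\cZ_0$ on each interval. For any set of at most $h^2$ points, some cutting puts at most $h$ of them in each interval. So $\cZ$ has the required property. Finally, $|\cZ|\leq((m+1)|\cZ_0|)^h$, which gives the bounds on size and running time. \hfill$\square$

\end{document}
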